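\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\En}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\conc}{\operatorname{conc}}

\title{Maximum Weight Independent Set in $d$-Claw Free Graphs:\\
Ratio $d/4+O(d/q+1)$ in Time $n^{O(q)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Maximum Weight Independent Set Problem (MWIS) in $d$-claw free
graphs, which contains weighted $(d-1)$-Set Packing. Neuwohner obtained the
ratio $\frac{d-1}{2}+o(1)$ in quasi-polynomial time. Two recent papers reach the
optimal leading term $\frac d4$, with additive errors
$O(d\log\log d/\log d)$ and $\epsilon d+O_\epsilon(1)$, respectively.
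For every $q\ge1$, we give a deterministic algorithm with ratio
$\frac d4+O(\frac dq+1)$ and running time $n^{O(q)}$, where all hidden constants
are absolute. Thus the ratio $(\frac14+\epsilon)d+O(1)$ takes time
$n^{O(1/\epsilon)}$ for all $d$, and the ratio $\frac d4+O(1)$ takes time
$n^{O(d)}$. The latter ratio is optimal up to the additive constant: unless
$\mathrm{NP}\subseteq\mathrm{BPP}$, no ratio below $\frac{d-1}{4}$ can be achieved
in polynomial time.
\end{abstract}

\section{Introduction}

A graph is \emph{$d$-claw free} if no vertex has $d$ pairwise non-adjacent
neighbors. Given such a graph $G=(V,E)$ on $n$ vertices and weights
$w:V\to\mathbb{Q}_{>0}$, the MWIS asks for an independent set of largest weight.
Its main application is weighted $k$-Set Packing, where a heaviest disjoint
subfamily of a family of sets of size at most $k$ is sought. The intersection
graph of such a family is $(k+1)$-claw free. We write $k=d-1$ when comparing
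results.

For unit weights, Hurkens and Schrijver~\cite{HS} obtained the ratio
$\frac k2+\epsilon$ by exchanges of constant size. Exchanges of logarithmic size
lead to $\frac{k+1}{3}+\epsilon$ for set packing~\cite{Cygan,FY}.

For general weights, Berman~\cite{Berman} achieved $\frac d2+\epsilon$ in time
$n^{O(d)}$ by local search on the squared weights. Neuwohner~\cite{Neu21} showed
that instances on which this analysis is almost tight are locally almost
unweighted. From this she derived the ratio $\frac{d-1+\epsilon_d}{2}$, with
$\epsilon_d\to0$, in quasi-polynomial time, and in polynomial time for set
packing. She also proved that local search on a power of the weights with
exchanges of logarithmic size cannot pass $\frac k2$. For set packing, the leading
coefficient was later lowered to $0.4986$ by Neuwohner~\cite{Neu23} and
eventually to $1-1/\sqrt3$ by Taziki and Zenklusen~\cite{TZ}. For small $k$, see
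Thiery and Ward~\cite{TW} and Wang, Yu and Yu~\cite{WYY}.

On the negative side, Lee and Manurangsi~\cite{LM} and Minzer and Zheng~\cite{MZ}
proved that the ratio $(\frac14-\epsilon)d$ is hard to achieve for large $d$. Two
papers have just matched this leading term by rounding fractional solutions.
Hajiaghayi and Mittal~\cite{HM} obtain $\frac k4+O(k\log\log k/\log k)$ for general
weights and $\frac k4+O(\sqrt k)$ for unit weights. Their running time is
$n^{F(k)}$ for claw free graphs and $F(k)\,n^7\log^2n$ for set packing, for
computable functions $F$. Hu, Ma, Wu, Zhang and Chen~\cite{Hu} obtain
$(\frac14+\epsilon)k+O_\epsilon(1)$ in time $n^{O_\epsilon(1)}$, with an exponent
that does not depend on $k$.

In this paper, we ask how small the error term can be made, and how much time a
given error requires.

\section{Our Contribution}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given integers $d\ge3$ and $q\ge1$ and a
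weighted $d$-claw free graph on $n$ vertices, approximates the MWIS within
\[
\frac d4+O\Bigl(\frac dq+1\Bigr)
\]
in time $n^{O(q)}$, apart from a polynomial time rounding of the weights. All
hidden constants are absolute. In particular, the MWIS in $d$-claw free graphs
and weighted $(d-1)$-Set Packing can be approximated within $\frac d4+O(1)$ in
time $n^{O(d)}$.
\end{theorem}

For $q=d$, this replaces the error terms of~\cite{HM} by a constant, with an
exponent of the same order as in Berman's algorithm. For
$q=\Theta(1/\epsilon)$, it gives the guarantee of~\cite{Hu} with an exponent
linear in $1/\epsilon$ and an additive term independent of $\epsilon$. Our
constants are very large, so we gain nothing for small $d$. The following
sharpening of the reduction in~\cite{LM,MZ} shows that only the additive constant
remains to be improved.

\begin{theorem}\label{thm:hard}
Let $d\ge6$ and $\epsilon>0$ be fixed. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$,
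the MWIS in $d$-claw free graphs has no polynomial time
$(\frac12\lfloor\frac d2\rfloor-\epsilon)$-approximation, even for unit weights.
\end{theorem}

Our algorithm starts like those of~\cite{HM,Hu}. It keeps a fractional solution
and a potential, and it accepts a small independent set whenever its weight pays
for the drop of the potential. We take the quadratic part of the potential
from~\cite{HM}, as well as the use of the round-or-cut method of Carr et
al.~\cite{CFLP}. The earlier algorithms allow a small loss in every step, so that
a step always exists. We allow no loss, and we analyze the situation in which no
step exists. This follows the spirit of~\cite{Neu21}, where almost tight instances
are likewise treated by separate means.

A count of triples in the manner of Goodman~\cite{Goodman} shows that the
remaining instance is close to the line graph of a multigraph, with locally
almost constant weights. Its potential is essentially the weight obtained by
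assigning one edge to every node of the multigraph. We then cover almost all
nodes by trees of depth at most two and size $O(q)$. This resembles the use of
forests for bounded-degree 2-CSPs in~\cite{LM}. The difficulty is that the
instance is a line graph only up to a small \emph{constant} error, while we may
lose only a fraction $O(1/q)$. Each kind of deviation must therefore be shown to
pay for the loss it causes.

Section~\ref{sec:prelim} states the rounding theorem behind
Theorem~\ref{thm:main}. Section~\ref{sec:structure} derives the line graph
structure, and Section~\ref{sec:cover} covers its nodes. Section~\ref{sec:time}
completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:hard} proves
Theorem~\ref{thm:hard}.

\section{Preliminaries}\label{sec:prelim}

We write $N(v)$ and $N[v]$ for the open and the closed neighborhood of $v$, and
$N(Q)$ and $N[Q]$ for their unions over $v\in Q$. For a vector $x$, let
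$x(U)=\sum_{v\in U}x_v$. Let $z_+=\max\{z,0\}$. A \emph{cut} for $x$ is an
inequality $a\cdot x\le b$ with $a\ge0$ that holds for the incidence vectors of
all independent sets, but not for $x$.

\begin{theorem}\label{thm:round}
There is an absolute constant $c_0$ with the following property. Let $q,k,n$ be
integers with $q\ge 2c_0$ and $c_0q\le k\le n$. Let $G$ have at most $n$ vertices
and weights in $\{1,\dots,n^2\}$. Let $x\in[0,1]^V$ consist of multiples of
$n^{-2}$ and satisfy $x(N(v))\le k$ for all $v$. In time $n^{O(q)}$, one can find a
cut for $x$ or an independent set of weight at least
$(1-\frac{c_0}{q})\frac4k\,w\cdot x$.
\end{theorem}

In the proof, we repeatedly show that an explicit inequality holds for all
independent sets. To \emph{check} it means to test it for $x$, and to stop with a
cut if it fails. We may thus assume that $x$ satisfies all checked inequalities.

The constants are chosen in the following order: a small $\gamma>0$ as required in
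Section~\ref{sec:cover}, a small $\sigma>0$ as required in
Lemma~\ref{lem:nodes}, and finally a large $c_0$. Any dependence of a hidden
constant on $\gamma$ or $\sigma$ is indicated by a subscript. We set
\[
t:=\frac{1}{5000\,q}.
\]

We will twice thin out a set at a random scale. For a finite set $Q$, let $Q_i$
contain each element of $Q$ independently with probability $2^{-i}$. For an
integer $M\ge 1$ and a function $F$ on the subsets of $Q$, put
\[
\langle F\rangle:=\frac1M\sum_{i=1}^M2^i\,\Ex[F(Q_i)].
\]
If $F$ is additive, then $\langle F\rangle=F(Q)$. If $\langle F\rangle\ge a\ge0$,
then some $Q'\subseteq Q$ has $F(Q')\ge2^{-M}a$. For $z>0$, summing two geometric
series gives
\begin{equation}\label{eq:scale}
\frac1M\sum_{i=1}^M2^i\min\{1,4^{-i}z^2\}
=\frac zM\sum_{i=1}^M\min\Bigl\{\frac{2^i}z,\frac z{2^i}\Bigr\}\le\frac{4z}M .
\end{equation}

\section{The structure of instances without a cheap step}\label{sec:structure}

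\subsection{Stable vectors}

For a vector $y\ge0$ on the vertices, define
\[
\omega(U):=\sum_{p\in U}w_py_p,\qquad
\En(U):=\sum_{p\in U}w_py_p\,y(N(p)\cap U),\qquad
L_v:=w_v\,y(N(v))+\omega(N(v)).
\]
Thus $\En(U)$ is the sum of $(w_p+w_{p'})y_py_{p'}$ over the edges $\{p,p'\}$
inside $U$, and $y_vL_v$ is the same sum over the edges at $v$.

\begin{definition}[Stable vector]
A positive vector $y$ on the vertices of an induced subgraph is \emph{stable} if,
within this subgraph,
\begin{itemize}
\item[(S1)] $y_v\le tx_v$ for all $v$,
\item[(S2)] $L_v\le4w_v$ for all $v$, and
\item[(S3)] $\En(N(Q))>(1-\sigma)w(Q)$ for every independent set $Q$ with
$1\le|Q|\le20q$.
\end{itemize}
\end{definition}

Condition (S2) implies
\begin{equation}\label{eq:basic}
\omega(N(v))\le4w_v,\qquad \En(U)\le2\omega(U),\qquad
\En(U\cup U')\le\En(U)+4\omega(U').
\end{equation}

\begin{lemma}\label{lem:stable}
In time $n^{O(q)}$, one can compute an independent set $A$ and a stable vector $y$
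on a set $V_0\subseteq V\setminus N[A]$ such that $Z:=\omega(V_0)$ satisfies
\[
w(A)+4Z-\En(V_0)\ge\frac4k\,w\cdot x\qquad\text{and}\qquad Z=O_\sigma(w\cdot x/k).
\]
\end{lemma}

\begin{proof}
Let $I=\lceil80/\sigma\rceil$ and $\tau^{(i)}=2^{i+1}/k$ for $0\le i<I$. Let $h$ be
the concave piecewise linear function with $h(0)=0$ that has slope $1$ up to
$\tau^{(0)}$, slope $1-i/I$ between $\tau^{(i-1)}$ and $\tau^{(i)}$, and slope $0$
beyond $\tau^{(I-1)}$. We have $h(\tau^{(i)})/\tau^{(i)}=1-(i-1+2^{-i})/I$, which
exceeds the right slope at $\tau^{(i)}$ by at most $2/I$.

We maintain levels $\tau_v\in\{0,\tau^{(0)},\dots,\tau^{(I-1)}\}$, the vector
$y_v=\tau_vx_v$, and the potential
\[
\Phi=4\sum_vw_vx_vh(\tau_v)-\En(V).
\]
As $\tau_v\le2^I/k\le t$, both (S1) and the bound on $Z$ always hold. Initially
$A=\emptyset$ and $\tau_v=2/k$, so
$\Phi=\sum_vw_vx_v(8/k-4x(N(v))/k^2)\ge\frac4kw\cdot x$.

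As long as changing a single level increases $\Phi$, we do so. The part of $\Phi$
that depends on $\tau_v$ is $x_v(4w_vh(\tau_v)-\tau_vL_v)$. So when no such change
exists, $L_v/(4w_v)$ lies between the two slopes of $h$ at $\tau_v$ whenever
$y_v>0$. This gives (S2) on the support of $y$, and also
\[
4w_vx_vh(\tau_v)-y_vL_v\le\tfrac8I\,w_vy_v .
\]
If some $Q$ in the support now violates (S3), we add $Q$ to $A$, delete $U=N[Q]$
from the graph, and resume changing levels. By~\eqref{eq:basic}, the deletion
lowers $\Phi$ by
\[
\En(U)+\sum_{p\in U}\bigl(4w_px_ph(\tau_p)-y_pL_p\bigr)
\le\En(U)+\tfrac8I\omega(U)
\le\En(N(Q))+\bigl(4t+\tfrac{40}I\bigr)w(Q)\le w(Q).
\]
Hence $w(A)+\Phi$ never decreases. It is a polynomially bounded multiple of
$1/(Ik^2n^4)$, and there are at most $n$ deletions. So the process ends after
polynomially many steps. Let $V_0$ be the final support. Since $h(\tau)\le\tau$, we
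have $\Phi\le4Z-\En(V_0)$.
\end{proof}

From now on we work in $G[V_0]$. It remains to find an independent set of weight
at least $4Z-\En(V_0)-O_\sigma(Z/q)$ in this graph.

\subsection{Almost all neighborhoods consist of two cliques}

\begin{definition}[Good and regular vertices]
A neighbor $v$ of $u$ is \emph{cheap for $u$} if $w_v\ge\sigma w_u$ and
$\En(N(v)\setminus N(u))\le(1-4\sigma)w_v$. A vertex is \emph{good} if the
vertices for which it is cheap have $y$-mass at most $\sigma$. A good vertex is
\emph{regular} if its neighbors that are not good have $y$-mass at most $\sigma$.
Let $V_1$ be the set of regular vertices.
\end{definition}

\begin{lemma}\label{lem:regular}
We have $\omega(V_0\setminus V_1)=O_\sigma(Z/q)$.
\end{lemma}

\begin{proof}
Let $M=\lceil64/\sigma\rceil$ and $q_0=\lceil2^{M+4}/\sigma^2\rceil\le q$. Suppose
that $Q$ is an independent set of $q_0$ vertices that are cheap for $u$. Put
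$P_v=N(v)\setminus N(u)$, and let $n_p$ be the number of $v\in Q$ with $p\in P_v$.
Two different members of $Q_i$ cover the two ends of an edge $\{p,p'\}$ with
probability at most $\min\{1,4^{-i}(n_p+n_{p'})^2\}$. By~\eqref{eq:scale}, (S2)
and~\eqref{eq:basic},
\[
\Bigl\langle Q'\mapsto\En\Bigl(\bigcup_{v\in Q'}P_v\Bigr)\Bigr\rangle
\le\sum_{v\in Q}\En(P_v)+\frac4M\sum_pn_py_pL_p
\le\Bigl(1-4\sigma+\frac{64}M\Bigr)w(Q).
\]
Adding $N(u)$ to a set raises $\En$ by at most $16w_u$. Therefore
\[
\bigl\langle Q'\mapsto(1-\sigma)w(Q')-\En(N(Q'))\bigr\rangle
\ge2\sigma w(Q)-2^{M+4}w_u>0,
\]
which contradicts (S3).

So we can check that the vertices cheap for $u$ have $x$-mass at most $q_0$. Their
$y$-mass is then at most $q_0t$. For each such vertex $v$, (S3) gives
$(1-\sigma)w_v<(1-4\sigma)w_v+16w_u$, and hence $w_v\le6w_u/\sigma$. The set $X$ of
vertices that are not good thus has
\[
\omega(X)\le\frac1\sigma\sum_uy_u\cdot\frac{6w_u}\sigma\cdot q_0t=O_\sigma(Z/q).
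\]
The good vertices that are not regular have $\omega$-mass at most
$\frac1\sigma\sum_{p\in X}y_p\,\omega(N(p))\le\frac4\sigma\omega(X)$.
\end{proof}

In the next two lemmas, $o(1)$ denotes a quantity whose absolute value is bounded
by a function of $\sigma$ alone that tends to $0$ with $\sigma$. \emph{Almost all}
means all but a set of $y$-mass $o(1)$. The mass of a tuple of vertices is the
product of their $y$-values.

\begin{lemma}\label{lem:halves}
The neighborhood of each good vertex $v$ can be partitioned in polynomial time into
two \emph{halves} of mass $1+o(1)$ such that the edges between the halves and the
non-adjacent pairs within a half have mass $o(1)$. If $v$ is regular, then
\begin{equation}\label{eq:weights}
\sum_{p\in N(v)}y_p\,|w_p-w_v|=o(1)\,w_v,
\end{equation}
and for each half $S$ of $v$, almost all $p\in S$ are good and have a half $S'$
with $y(S\triangle S')=o(1)$.
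\end{lemma}

\begin{proof}
Scale the weights so that $w_v=1$, and write $N=N(v)$, $\alpha=y(N)$ and
$\beta=\omega(N)$. Then $\alpha+\beta\le4$ by (S2) and $\alpha\beta\ge\En(N)>1-\sigma$
by (S3), so $\alpha\ge\frac15$. For $p\in N$, put
\[
c_p=y(N\cap N(p)),\qquad e_p=\omega(N\cap N(p)),\qquad
r_p=\sum_{p'\in N\cap N(p)}y_{p'}\,y\bigl((N\cap N(p'))\setminus N(p)\bigr).
\]
Exchanging the order of summation gives
\begin{equation}\label{eq:goodman}
\begin{split}
\sum_{u\in N}y_u\,\En(N\setminus N(u))
&=\sum_{p\in N}w_py_p\bigl(c_p(\alpha-c_p)-r_p\bigr)\\
&=\frac{\alpha^2\beta}4-\sum_{p\in N}w_py_p
\Bigl(\bigl(c_p-\tfrac\alpha2\bigr)^2+r_p\Bigr).
\end{split}
\end{equation}
The vertices $u\in N$ with $w_u>1/\sigma$ have mass at most $4\sigma$. As $v$ is
good, $\En(N\setminus N(u))>1-4\sigma$ holds for all $u\in N$ outside a set of mass
$5\sigma$. So the left-hand side of~\eqref{eq:goodman} is at least $\alpha-o(1)$.
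Since $\alpha+\beta\le4$ gives $\alpha\beta\le4$, we obtain
\begin{equation}\label{eq:tight}
\alpha=2+o(1),\qquad\beta=2+o(1),\qquad
\sum_{p\in N}w_py_p\bigl(|c_p-1|+r_p\bigr)=o(1).
\end{equation}

Next, $\En(N\setminus N(u))\le\sum_{p\in N\setminus N(u)}w_py_pc_p\le2-e_u+o(1)$, so
$e_u\le1+o(1)$ for almost all $u\in N$. Also $e_u\le4$ for all $u$, and
$\sum_uy_ue_u=\sum_pw_py_pc_p=2+o(1)$. Hence
\begin{equation}\label{eq:common}
\omega(N(v)\cap N(u))=(1+o(1))\,w_v\qquad\text{for almost all }u\in N(v).
\end{equation}
By~\eqref{eq:basic}, these $u$ have $w_u\ge\frac15$. So~\eqref{eq:tight} shows that
$|c_p-1|+r_p=o(1)$ for almost all $p\in N$. Choose $p_0\in N$ minimizing this
quantity, and take $N\cap N(p_0)$ and $N\setminus N(p_0)$ as the halves. Both have
mass $1+o(1)$, and the edges between them have mass $r_{p_0}=o(1)$. As
$c_p=1+o(1)$ for almost all $p$, almost all vertices are adjacent to almost all of
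their own half. This proves the first statement.

Now let $v$ be regular. By~\eqref{eq:tight},
\[
\sum_{p\in N}\ \sum_{u\in N\cap N(p)}y_py_u\,
\omega\bigl((N\cap N(p))\setminus N(u)\bigr)=\sum_{p\in N}w_py_pr_p=o(1).
\]
So almost all $p\in N$ are good and have a set of neighbors $u$ of mass at least
$\frac12$ with $\omega(N(p)\cap N(u))\ge e_p-o(1)\ge1-o(1)$.
Applying~\eqref{eq:common} to the good vertex $p$ gives $w_p\ge1-o(1)$. Together
with $\beta=\alpha+o(1)$, this yields~\eqref{eq:weights}.

Finally, almost all $p\in S$ are good and adjacent to almost all of $S$. The halves
of such a $p$ split $S\cap N(p)$ into two parts. Both the adjacent and the
non-adjacent pairs between these parts have mass $o(1)$, so one part has mass
$o(1)$. As all halves have mass $1+o(1)$, the last statement follows.
\end{proof}

\subsection{Nodes and links}

We now represent $V_1$ as the edge set of a loopless multigraph. To avoid
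confusion with $G$, we speak of its \emph{nodes} and \emph{links}. The words
``adjacent'' and ``independent'' always refer to $G$. Each node $C$ will have a
weight $W_C$. Let $E_C$ be the set of links at $C$, and let $N^*(v)$ be the set of
links that are adjacent to the link $v$ but share no node with it. For $v\in E_C$,
put
\[
Y_C:=y(E_C),\qquad m(v,C):=y(E_C\setminus N[v]),\qquad
b(v):=\sum_{C'}W_{C'}\,y(N^*(v)\cap E_{C'}).
\]
In a line graph, $m$ and $b$ would vanish. Call $C$ \emph{full} if $Y_C\ge0.99$. Let
$\W$ be the total weight of all nodes, and $\Xi$ that of the nodes that are not
full.

\begin{lemma}\label{lem:nodes}
If $\sigma$ is small enough in terms of $\gamma$, one can compute such a
representation with the following properties.
\begin{itemize}
\item[(i)] For all $C$ and $v\in E_C$, we have $|w_v-W_C|\le\gamma W_C$,
$Y_C\le1+\gamma$, $m(v,C)\le\gamma$, $y(N^*(v))\le\gamma$ and $b(v)\le\gamma w_v$.
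\item[(ii)] Let $\mathcal T$ be a set of between $1$ and $2q$ nodes, all within
distance two of a common node. An independent set contains fewer than
$10|\mathcal T|$ links with both nodes in $\mathcal T$. In particular, it contains
fewer than $20$ links between any two nodes.
\item[(iii)] $\W\le4Z$ and $\Xi=O_\sigma(Z/q)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S$ be a half of a regular vertex $v$. Call $p\in S$ a \emph{mate} of $S$ if $p$
is good, $|w_p-w_v|\le\xi w_v$, and $p$ has a half $S'$ with
$y(S\triangle S')\le\xi$. By Lemma~\ref{lem:halves}, we can choose $\xi=o(1)$ such
that the non-mates in $S$ always have mass at most $\xi$.

Suppose that two halves $S,\tilde S$ of regular vertices have
$y(S\cap\tilde S)>2\xi$. Then they have a common mate. The two corresponding halves
of this mate intersect, so they coincide. Hence $y(S\triangle\tilde S)\le2\xi$, and
the weights of the two regular vertices agree up to a factor $1+o(1)$. It follows
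that $y(S\cap\tilde S)>\frac12$ is an equivalence relation on the halves of regular
vertices. Its classes are the nodes, and a regular vertex links the classes of its
two halves, which are distinct. For each node $C$, fix a half $S_C\in C$, and let
$W_C$ be the weight of the vertex to which $S_C$ belongs.

(i) The bound on the weights has just been shown. Consider the triangles
$(v,p,p')$ in $G$ where $v\in E_C\setminus S_C$, $p$ is a mate of $S_C$, and
$p'\in S_C$. For each $v$, the pairs $(p,p')$ have mass $1-o(1)$, because $v$ is
adjacent to almost all of $S_C$. For each $p$, the pairs $(v,p')$ have mass $o(1)$,
because up to mass $o(1)$ they are edges between the halves of $p$. Hence
$y(E_C\setminus S_C)=o(1)$, which gives the bounds on $Y_C$ and $m(v,C)$. A regular
mate of a half of $v$ shares a node with $v$, so $y(N^*(v))\le2\xi$.
By~\eqref{eq:weights}, $b(v)\le3\omega(N^*(v))=o(1)w_v$.

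(ii) Suppose that $Q$ is an independent set of exactly $10|\mathcal T|$ such links.
All weights involved agree up to a factor $1+o(1)$. We have $\omega(S_C)\le4W_C$
by~\eqref{eq:basic}. For a link $v$ between $C$ and $C'$, \eqref{eq:weights} gives
$\omega(N(v)\setminus(S_C\cup S_{C'}))=o(1)w_v$. So
$\En(N(Q))\le2\omega(N(Q))\le(0.8+o(1))w(Q)$, contradicting (S3).

(iii) A vertex is a mate of $S_C$ for at most two nodes $C$. The mates of $S_C$ have
$\omega$-mass at least $W_C/2$, so $\W\le4Z$. If $C$ is not full, the mates of $S_C$
outside $V_1$ have $\omega$-mass at least $W_C/200$. Now apply
Lemma~\ref{lem:regular}.
\end{proof}

\begin{definition}[Options]
An \emph{option} is a pair $o=(v,H)$, where $H$ is a full node and $v\in E_H$. Its
\emph{head} is $H$, and its \emph{tail} is the other node of $v$. Its \emph{value}
and its \emph{deviation} are
\[
\varphi(o):=w_v+3W_H\,m(v,H),\qquad c(o):=b(v)+W_H\,m(v,H).
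\]
Let $\Ex_H$ denote the average over the options $(v,H)$ with weights $y_v/Y_H$. Put
\[
T_H:=\Ex_H[\varphi],\qquad
\delta_H:=\Ex_H[(\varphi-T_H)_+]=\Ex_H[(T_H-\varphi)_+],
\]
and let $T:=\sum_HT_H$ and $\Gamma:=\sum_H\Ex_H[c]$, both sums over the full nodes.
\end{definition}

Note that $|\varphi(v,H)-T_H|\le5\gamma W_H$. The next lemma shows that we may lose a
small multiple of the total deviation $\Gamma$.

\begin{lemma}\label{lem:target}
We have $4Z-\En(V_0)\le T-\Gamma/5+O_\sigma(Z/q)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nodes}(ii), we can check $x(E_C\cap E_{C'})\le20$ for all
$C\ne C'$. A link $v$ between $C$ and $C'$ then satisfies
\[
y(N(v))\ge Y_C-m(v,C)+Y_{C'}-m(v,C')+y(N^*(v))-22t.
\]
Put $X=\sum_{v\in V_1}w_vy_v\,y(N^*(v))$. Using Lemma~\ref{lem:regular}, we get
\[
4Z-\En(V_0)\le\sum_C\sum_{v\in E_C}w_vy_v\bigl(2-Y_C+m(v,C)\bigr)-X+O_\sigma(Z/q).
\]
The nodes that are not full contribute $O(\Xi)$. Since $Y_H(2-Y_H)\le1$, a full node
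$H$ contributes at most $\Ex_H[w]+2W_H\Ex_H[m]=T_H-W_H\Ex_H[m]$. Finally,
$X=\sum_{v\in V_1}y_v\,\omega(N^*(v))$ by symmetry. Every link has two nodes, so
$\sum_H\Ex_H[b]\le5X$.
\end{proof}

\section{Covering the Nodes}\label{sec:cover}

In this section, let $\epsilon=10^{-3}$ and $M=2\cdot10^6$. We prove the following
statement.

\begin{lemma}\label{lem:cover}
For sufficiently small $\gamma$, one can find in time $n^{O(q)}$ a cut or an
independent set of links of weight at least $T-\Gamma/5-O_\gamma(\W/q+\Xi)$.
\end{lemma}

Adding this set to $A$ proves Theorem~\ref{thm:round}, by Lemmas~\ref{lem:stable},
\ref{lem:nodes}(iii) and~\ref{lem:target}.

\subsection{The Algorithm}

The algorithm has three stages. The first uses options whose value is above the
average at their head. The second gives a link to almost every remaining node. The
third turns the term $3W_Hm(v,H)$ in $\varphi$ into actual weight by giving a second
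link to some nodes.

\paragraph{State.}
In the first two stages, we maintain an independent set $J$ of links, initially
empty. Each node is \emph{open}, a \emph{leaf}, or \emph{closed}. An open node has no
link in $J$, a leaf has exactly one, and a closed node stays closed. We start with
all nodes open, and at once close those that are not full.

Let $B$ be the union of the sets $N^*(v)$ over all links $v$ that have ever been in
$J$. Let $\kappa_C=y(E_C\cap B)$, and let $\lambda_C$ be the mass of the links at $C$
whose other node is closed. A full node $H$ is \emph{active} if it is open and
$\kappa_H,\lambda_H\le0.1$. An inactive node never becomes active again. An option
$(v,H)$ is \emph{available} if $H$ is active, $v\notin B$, and the tail is not
closed.

When $H$ becomes a leaf through an option $(v,H)$, we set $U_H=E_H\setminus N[v]$,
and we keep this set even if $H$ is closed later. Until then, $U_H=\emptyset$. We
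measure the damage done by $B$ by
\[
\Psi:=\sum_CW_C\bigl(200\kappa_C^2+3y(U_C\cap B)\bigr).
\]
The current \emph{price} of $o=(v,H)$ is $\pi(o):=2\epsilon c(o)+\pi'(o)$, where
\[
\pi'(o):=\sum_CW_C\Bigl(400\kappa_C\,y(N^*(v)\cap E_C)+3y(N^*(v)\cap U_C)\Bigr)
+3W_H\,y\bigl((E_H\setminus N[v])\cap B\bigr).
\]
Prices never decrease, and $\pi(o)=O(c(o))$. Selecting a set $Q$ of options with
distinct open heads raises $\Psi$ by at most $\pi'(Q)+\conc(Q)$. Here
\[
\conc(Q):=200\sum_CW_C\,y(N^*(Q)\cap E_C)^2
+3\sum_{(v,H)\in Q}W_H\,y(N^*(Q)\cap E_H),
\]
and $N^*(Q)$ is the union of the sets $N^*(v)$ over $(v,H)\in Q$. Selecting a link
$s$ without creating a leaf raises $\Psi$ by at most $450\,b(s)$.

The term $\conc(Q)$ is large if many links of $Q$ block links at the same node.
Thinning makes it small.

\begin{lemma}\label{lem:thin}
Let $Q$ be a set of options with distinct heads, let $g\ge0$ be a function on $Q$,
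and let $0<\Omega\le2^{-M}g(Q)$. Then some non-empty $Q'\subseteq Q$ satisfies
\begin{equation}\label{eq:commit}
\Omega+\conc(Q')\le g(Q')+\epsilon\,c(Q').
\end{equation}
\end{lemma}

\begin{proof}
Put $z_C=\sum_{(v,H)\in Q}y(N^*(v)\cap E_C)$, so that $\sum_CW_Cz_C\le c(Q)$. Each
summand of $z_C$ is at most $\gamma$, and $Y_C^2\le2$. Hence
\[
\Ex\bigl[y(N^*(Q_i)\cap E_C)^2\bigr]\le2^{-i}\gamma z_C+2\min\{1,4^{-i}z_C^2\}.
\]
As $N^*(v)\cap E_H=\emptyset$ for $v\in E_H$, the second term of $\conc(Q_i)$ has
expectation at most $3\cdot4^{-i}\sum_HW_Hz_H$. By~\eqref{eq:scale},
$\langle\conc\rangle\le(200\gamma+1603/M)c(Q)\le\epsilon c(Q)$. Thus
$\langle g+\epsilon c-\conc\rangle\ge g(Q)$, which gives~\eqref{eq:commit} for some
$Q'$. This set is non-empty because $\Omega>0$.
\end{proof}

\begin{definition}[Piece]
A \emph{piece} consists of a \emph{root} $C_0$, \emph{hubs} $C_1,\dots,C_j$ (where
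$j\ge0$), links $s_i\notin B$ between $C_0$ and $C_i$, and a set $Q$ of available
options with tails among $C_0,\dots,C_j$. We require that no $C_i$ is closed, that
the $C_i$ and the heads of the options are all distinct, and that all links of the
piece together are independent.

To \emph{commit} a piece with a function $g$ and an \emph{overhead}
$\Omega\le2^{-M}g(Q)$, choose $Q'$ as in Lemma~\ref{lem:thin}. Remove from $J$ the
links at $C_0,\dots,C_j$ and close these nodes. Add the links of $Q'$ to $J$, making
their heads leaves. Then add $s_1,\dots,s_j$.
\end{definition}

The set $J$ stays independent, since the new links avoid $B$ and share no node with a
remaining old link.

A \emph{star} at $C$ is a set of at most $q$ options with tail $C$, distinct heads and
independent links.

\begin{lemma}\label{lem:star}
Let $g\ge0$ be a function on the options, and let $p_C>0$ for all nodes $C$. In time
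$n^{O(q)}$, we can find a node $C$ and a star $Q$ at $C$ in the support of $g$ with
$g(Q)\ge p_C$, or find a cut, or conclude that
\[
\sum_{(v,H)}y_v\,g(v,H)\le\frac3q\sum_Cp_C .
\]
\end{lemma}

\begin{proof}
Suppose that enumeration finds no such star. Call an option with tail $C$ large if
$g>p_C/q$. Among the large options with tail $C$ whose links lie in a given
independent set, keep a best one for each head. Fewer than $q$ options remain, and so
their total is less than $p_C$. By Lemma~\ref{lem:nodes}(ii), we can therefore check
that $\sum x_vg(v,H)\le20p_C$, where the sum is over the large options with tail $C$.
All options with tail $C$ then contribute at most $20tp_C+Y_Cp_C/q\le3p_C/q$.
\end{proof}

\paragraph{Stage 1.}
For an available option $o=(v,H)$, put
\[
\rho(o):=\varphi(o)-\pi(o)-T_H,\qquad
g(o):=\tfrac12\bigl(\rho(o)-\tfrac12\delta_H\bigr)_+ .
\]
Let $g=0$ on all other options. As long as Lemma~\ref{lem:star} with
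$p_C=2^M\cdot50W_C$ finds a star at some node $C_0$, commit it as a piece with root
$C_0$, no hubs, and $\Omega=50W_{C_0}$.

\paragraph{Stage 2.}
At the start of this stage, we fix the following quantities for every node $C$ that is
not closed. Let $T'_C$ be the value of the option of $C$ if $C$ is a leaf, and let
$T'_C=T_C$ if $C$ is open. For $v\in E_C$, put
\[
\chi(v,C):=(T'_C-w_v)_++500\,b(v).
\]
This bounds the loss if $C$ becomes a hub through the link $v$. Let
\[
\Delta:=\sum_{C\text{ not closed}}\ \sum_{v\in E_C}y_v\,\chi(v,C),\qquad
f_0:=\gamma\Delta+\W/q .
\]
As long as the total weight $f$ of the active nodes exceeds $f_0$, we do the following.
Call an available option $o=(v,H)$ with tail $C$ \emph{eligible} if
\begin{equation}\label{eq:eligible}
(T_H-\varphi(o))_++\pi(o)\le10\bigl(\delta_H+\Ex_H[\pi]\bigr)
\qquad\text{and}\qquad \chi(v,C)\le10\,W_H\Delta/f .
\end{equation}
Let $\ell_C$ be the mass of the links at $C$ whose other node is active, and let
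\[
u_C:=\Bigl\lceil\frac q3\Bigl(\frac f\W+\ell_C\Bigr)\Bigr\rceil\in\{1,\dots,q\}.
\]
We search for a piece in which the options in $Q$ and the options $(s_i,C_0)$ are
eligible, $Q$ consists of exactly $u_{C_i}$ options with tail $C_i$ for each $i\ge1$,
and $q\le|Q|<2q$. By Lemma~\ref{lem:piece} below, we find such a piece or a cut. We
commit the piece with
\[
\Omega=50W_{C_0}+\sum_{i=1}^j\bigl(\chi(s_i,C_i)+50W_{C_i}\ell_{C_i}\bigr),\qquad
g(v,H)=2^M\cdot\frac{300}q\Bigl(1+\frac{\Delta\W}{f^2}\Bigr)W_H .
\]
Here $\Omega\le2^{-M}g(Q)$ holds, because all node weights in the piece agree up to a
factor $1+O(\gamma)$, and $1\le|Q|/q$, $\ell_{C_i}\le3u_{C_i}/q$ and
$10\Delta/f\le30u_{C_i}\Delta\W/(qf^2)$.

\paragraph{Stage 3.}
Let $J_2$ be the set $J$ after Stage~2. The \emph{candidates} are initially the options
$(v,H)$ such that $H$ is a leaf and $v\in U_H\setminus B$ at that time. Let
$g(v,H)=w_v$ on the candidates and $g=0$ elsewhere, and let
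$p_C=2w(J_2\cap E_C)+30W_C$. As long as Lemma~\ref{lem:star} finds a star $Q$ at some
node $C$, replace the links of $J$ at $C$ by those of $Q$. Then discard every candidate
whose head is a head of $Q$ or whose link lies in $E_C\cup N^*(Q)$.

\medskip
In each stage, every node is the root or star center of at most one round. Each round
enumerates sets of $O(q)$ links. So the running time is $n^{O(q)}$.

\subsection{Analysis of the Weight}

\begin{lemma}\label{lem:piece}
If the piece sought in a round of Stage~2 does not exist, then
$\sum_{(v,H)\ \mathrm{eligible}}W_Hx_v\le2160\,qf$ is a cut.
\end{lemma}

\begin{proof}
By Markov's inequality, the available options at an active head that satisfy the first
condition in~\eqref{eq:eligible} have mass at least $0.9\cdot0.99-0.2>0.6$. The second
condition removes at most $f/10$ from $\sum W_Hy_v$. So $\sum W_Hy_v\ge f/2$ over the
eligible options, and $\sum W_Hx_v\ge2500\,qf$ by (S1).

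Now suppose that some independent set violates the inequality. View its eligible
options as arcs from tail to head, where an arc with head $H$ has weight $W_H$. Keep one
arc for each ordered pair of nodes. By Lemma~\ref{lem:nodes}(ii), this loses a factor of
at most $20$. By considering a random bipartition of the nodes, we can make the sets of
tails and heads disjoint, losing a further factor of at most $4$. Weight more than
$27qf$ remains.

Repeatedly delete tails $C$ of degree less than $u_C+20$ and heads of degree less than
$2q$. We have $\sum_CW_C\ell_C\le2f$ and $\W\le qf$, so $\sum_CW_Cu_C\le2qf$. The deleted
weight is therefore at most $1.1(2qf+20\W)+2qf\le27qf$, and some arcs survive.

Choose a surviving head $C_0$, mark it as used, and scan $2q$ of its tails. If a tail $C$
has at least $u_C$ unused heads, make it a hub, put $u_C$ of the corresponding arcs into
$Q$, and mark their heads as used. Otherwise skip $C$. As soon as $|Q|\ge q$, we have the
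desired piece. If this never happens, then at most $q$ heads are used, and at least $q$
tails are skipped. Each skipped tail has at least $20$ arcs to used heads. This gives
$20q$ independent links on at most $2q$ nodes within distance two of $C_0$, contradicting
Lemma~\ref{lem:nodes}(ii).
\end{proof}

\begin{lemma}\label{lem:two}
At the end of Stage~2,
\[
\mathrm{val}:=w(J_2)+3\sum_{H\text{ leaf}}W_H\,y(U_H\setminus B)
\ \ge\ T-\Gamma/5-O_\gamma(\W/q+\Xi).
\]
\end{lemma}

\begin{proof}
We use the following totals over the first two stages. The numbers $\pi(o)$, $\pi'(o)$,
$\rho(o)$ and $g(o)$ of a selected option refer to the time of its selection.
\begin{itemize}
\item $P$ is the sum of $\rho(o)$ over the options selected in Stage~1. Each of them has
$\rho(o)>\delta_H/2\ge0$ and $g(o)\le\rho(o)/2$.
\item $K$ is the sum of $c(o)$ over all selected options, plus the sum of $b(s_i)$ over
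all hub links.
\item $\Lambda$ is the sum, over all closings of a node $C$, of $W_H\,y(E_H\cap E_C)$
over the nodes $H\ne C$ that were active just before.
\item $\Pi=\sum_H\Ex_H[\pi]$, evaluated at the end of Stage~2.
\item $D$ is the sum of $\delta_H$ over the nodes that are open at the end of Stage~1.
\end{itemize}
At all times, $\sum_CW_C\kappa_C\le K$ and $\sum_CW_Cy(U_C)\le K$. Moreover,
$\sum W_H\lambda_H\le\Lambda$ over the active nodes, and the nodes that became inactive
because of $\lambda_H>0.1$ have total weight at most $10\Lambda$.

\smallskip\noindent
\emph{Average prices.} Exchange the order of summation in $\sum_H\Ex_H[\pi']$. A link $p$
lies in $N^*(v)$ for links $v$ of total mass $y(N^*(p))\le\gamma$. A link $p\in E_H$ lies
outside $N[v]$ for links $v\in E_H$ of total mass $m(p,H)\le\gamma$. Hence
\begin{equation}\label{eq:Pi}
\Pi\le2\epsilon\Gamma+O(\gamma)\sum_CW_C\bigl(\kappa_C+y(U_C)\bigr)
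\le2\epsilon\Gamma+O(\gamma)K .
\end{equation}

\smallskip\noindent
\emph{The end of Stage 1.} At this time, every available option at $H$ satisfies
$(\varphi-T_H)_+\le2g+\pi+\delta_H/2$, and every option at $H$ satisfies
$(\varphi-T_H)_+\le5\gamma W_H$. For an active node $H$, averaging gives
\[
\delta_H\le4\,\Ex_H[g]+2\,\Ex_H[\pi]+O(\gamma)W_H(\kappa_H+\lambda_H).
\]
Here $\sum_H\Ex_H[g]=O(\W/q)$ by Lemma~\ref{lem:star}. The open inactive nodes have total
weight at most $10(K+\Lambda)$, and each has $\delta_H\le5\gamma W_H$. Thus
\begin{equation}\label{eq:D}
D\le2\Pi+O(\gamma)(K+\Lambda)+O(\W/q).
\end{equation}
Next, $(T'_C-w_v)_+\le(T'_C-T_C)+(T_C-\varphi(v,C))_++3W_Cm(v,C)$. If $C$ is a leaf with
option $o$, then $T'_C-T_C=\rho(o)+\pi(o)\le\rho(o)+O(c(o))$ and $\delta_C\le2\rho(o)$. So
$\Delta=O(P+K+\Gamma+D)$, and~\eqref{eq:Pi} and~\eqref{eq:D} give
\begin{equation}\label{eq:f0}
f_0\le O(\gamma)(P+K+\Gamma+\Lambda)+O(\W/q).
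\end{equation}

\smallskip\noindent
\emph{The sum of $g$.} Let $f_1>f_2>\dots$ be the values of $f$ in Stage~2. The heads
selected in round $r$ have weight at most $f_r-f_{r+1}$, and $f_r>f_0$ in every round that
is carried out. Hence $\sum_r(f_r-f_{r+1})/f_r^2\le2/f_0$. As $f_0\ge\gamma\Delta$, the sum
of $g$ over the options selected in Stage~2 is $O_\gamma(\W/q)$.
Summing~\eqref{eq:commit} over all pieces of both stages yields
\begin{equation}\label{eq:sumg}
\sum\bigl(\Omega+\conc(Q')\bigr)\le\frac P2+\epsilon\sum_oc(o)+O_\gamma(\W/q),
\end{equation}
where $o$ runs over the selected options.

\smallskip\noindent
\emph{The balance.} Give each full node $H$ a credit. If $H$ became a leaf in Stage~1
through $o$, its credit is $\varphi(o)=T_H+\rho(o)+\pi(o)$. If it became a leaf in Stage~2
through $o$, its credit is $\min\{\varphi(o),T_H\}$, which by~\eqref{eq:eligible} is at
least $T_H+\pi(o)-10(\delta_H+\Ex_H[\pi])$. Otherwise its credit is $T_H$. The credits sum
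to at least
\[
T+P+\sum_o\pi(o)-10(D+\Pi).
\]
A final leaf contributes to $\mathrm{val}$ at least its credit minus $3W_Hy(U_H\cap B)$. A
hub $C$ keeps its link $s$ until the end of Stage~2, and so it contributes at least its
credit minus $(T'_C-w_s)_+$. A root or a finally open node $H$ forfeits its credit, which
is at most $2W_H$. For the finally open nodes, this amounts to at most
$2f_0+200\sum_HW_H\kappa_H^2+20\Lambda$. Therefore
\[
\mathrm{val}\ge T+P+\sum_o\pi(o)-10(D+\Pi)-2f_0-\Psi-20\Lambda
-2\sum_{\text{roots}}W_C-\sum_{\text{hubs}}(T'_C-w_s)_+ .
\]
We have $\Psi\le\sum_o\pi'(o)+\sum\conc(Q')+450\sum_{\text{hubs}}b(s)$. Closing a root $C$
adds at most $2W_C$ to $\Lambda$, closing a hub $C$ adds at most $2W_C\ell_C$, and the
initial closings add at most $2\Xi$. By the choice of the overheads,
\[
21\Lambda+2\sum_{\text{roots}}W_C
+\sum_{\text{hubs}}\bigl((T'_C-w_s)_++500\,b(s)\bigr)\le\sum\Omega+42\,\Xi .
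\]
Combining these three estimates with~\eqref{eq:sumg} and $\pi-\pi'=2\epsilon c$, we get
\[
\mathrm{val}\ge T+\frac P2+\epsilon K+\Lambda-10(D+\Pi)-2f_0-O_\gamma(\W/q+\Xi).
\]
By \eqref{eq:Pi}, \eqref{eq:D} and~\eqref{eq:f0},
\[
10(D+\Pi)+2f_0\le60\epsilon\Gamma+O(\gamma)(P+K+\Gamma+\Lambda)+O(\W/q).
\]
The constant in $O(\gamma)$ is absolute, and $60\epsilon<\frac15$. So the claim holds for
sufficiently small $\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Consider a round of Stage~3 with a star $Q$ at $C$. The head of a candidate has been
neither a head nor a star center earlier in this stage. So the only link of $J$ that can
be at this head is its leaf link, which is not adjacent to the link of the candidate. The
link of a candidate also avoids $N^*(v)$ for all $v\in J$. Hence $J$ stays independent.

At most one link added earlier in Stage~3 is at $C$. The removed links thus weigh at most
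$w(J_2\cap E_C)+2W_C\le p_C/2\le g(Q)/2$, and $w(J)$ grows by at least $g(Q)/2$. On the
other hand, by Lemma~\ref{lem:nodes}(i), the sum of $W_Hy_v$ over the candidates drops by
at most
\[
O(\gamma)\,g(Q)+2.5\,W_C\le g(Q)/6 .
\]
So $w(J)$ grows by at least three times this drop. At the end, the sum is
$O(\sum_Cp_C/q)=O(\W/q)$ by Lemma~\ref{lem:star}, since $w(J_2)\le2\W$. The final set
therefore has weight at least $\mathrm{val}-O(\W/q)$, and Lemma~\ref{lem:two} completes
the proof.
\end{proof}

\section{From rounding to an algorithm with running time $n^{O(q)}$}\label{sec:time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $c_0$ is an integer. Let $k=\min\{d-1,n\}$. If $k<2c_0^2$, the greedy
algorithm has ratio $k=O(1)$. Otherwise, let
$q'=\min\{\max\{q,2c_0\},\lfloor k/c_0\rfloor\}$.

Scale the weights so that the largest is $n^2$, and let $\mathrm{OPT}\ge n^2$ be the
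optimum. Round the weights down to integers and delete the vertices of weight $0$. The new
optimum $\mathrm{OPT}'$ is at least $\mathrm{OPT}-n$.

Let $\mathcal P$ be the convex hull of the incidence vectors of the independent sets. For
every integer $0\le\beta\le n^3$, run the ellipsoid method~\cite{GLS} on
$\mathcal P_\beta=\{\tilde x\in\mathcal P:w\cdot\tilde x\ge\beta\}$. Given a query point
$\tilde x$, first test the inequalities $0\le\tilde x\le1$, $w\cdot\tilde x\ge\beta$ and
$\tilde x(N(v))\le k$, which are valid for $\mathcal P_\beta$. If they hold, round
$\tilde x$ down to a vector $x$ of multiples of $n^{-2}$, and apply
Theorem~\ref{thm:round} with $q'$. A cut for $x$ also separates $\tilde x$ from
$\mathcal P_\beta$, since its coefficients are non-negative. If we obtain an independent
set instead, we record it and go on to the next $\beta$.

For $\beta=\mathrm{OPT}'-1$, the polytope $\mathcal P_\beta$ contains a copy of the
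full-dimensional polytope $\mathcal P$ scaled by $1/\mathrm{OPT}'$. Its volume is thus at
least $2^{-\mathrm{poly}(n)}$, and an independent set is recorded within polynomially many
iterations. Since $w\cdot x\ge\beta-n\ge(1-3/n)\mathrm{OPT}$, the best recorded set
achieves the ratio
\[
\frac k4\Bigl(1-\frac{c_0}{q'}\Bigr)^{-1}\Bigl(1-\frac3n\Bigr)^{-1}
=\frac k4+O\Bigl(\frac k{q'}+1\Bigr)\le\frac d4+O\Bigl(\frac dq+1\Bigr).
\]
All numbers have polynomial encoding length, and the running time is
$n^{O(q')}=n^{O(q)}$.
\end{proof}

\section{No polynomial time algorithm beats $\frac{d-1}{4}$}\label{sec:hard}

We use the following result of Minzer and Zheng~\cite{MZ}. For every $\xi>0$ there are
arbitrarily large $R$ such that, for a bipartite 2-CSP with alphabet size $R$, it is
NP-hard to distinguish value at least $1-\xi$ from value at most $R^{\xi-1}$. We regard
the constraints as an unweighted multiset. Like Lee and Manurangsi~\cite{LM}, we reduce
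the degree at random and pass to the conflict graph. To avoid a loss that grows with $d$,
we reduce the degree by splitting variables instead of sampling constraints.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $D=\lfloor d/2\rfloor$, let $\xi\le1/12$ be small, and let $R^\xi\ge e^3D$. Repeat all
constraints equally often, so that their number $m$ is at least $D/\xi$ times the number
of variables. Order the $n_u$ occurrences of each variable $u$ uniformly at random, and
cut them into $\lceil n_u/D\rceil$ consecutive groups of size at most $D$. Each group
becomes a new variable. Their number $N$ satisfies $2m/D\le N\le(2+\xi)m/D$.

Create a vertex for every constraint and every satisfying assignment of its two new
variables. Join two vertices if they give different labels to a common new variable. The
vertices of a constraint form a clique, and each vertex has neighbors in at most $2D-1$ of
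these cliques. So the graph is $d$-claw free. Its independence number is the largest
number of constraints that a labeling of the new variables satisfies. If the original
value is at least $1-\xi$, this number is at least $(1-\xi)m$.

Suppose that the original value is at most $R^{\xi-1}$, and fix a labeling of the $N$
groups. The occurrences of $u$ draw their labels without replacement from a fixed multiset
of size $n_u$. If they drew with replacement, the constraints would be satisfied
independently, with probabilities summing to at most $mR^{\xi-1}$. For $i$ occurrences of
$u$, drawing without replacement raises the probability of any outcome by a factor of at
most $n_u^i/(n_u(n_u-1)\cdots(n_u-i+1))\le e^i$. So for $j=\lceil(1+3\xi)N\rceil$, the
labeling satisfies at least $j$ constraints with probability at most
\[
e^{2j}\,\frac{(mR^{\xi-1})^j}{j!}\le\bigl(e^3DR^{\xi-1}\bigr)^j\le R^{-(1-2\xi)j}
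\le R^{-(1+\xi/2)N}.
\]
By a union bound over the $R^N$ labelings, the independence number is at most
$(1+3\xi)N$ with probability at least $2/3$. The gap between the two cases is
$(1-O(\xi))D/2$.
\end{proof}

\section{Conclusion}

Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the best ratio achievable in polynomial time
for the MWIS in $d$-claw free graphs is $\frac d4+O(1)$. An additive error of $O(d/q+1)$
can be reached in time $n^{O(q)}$. We have not determined the additive constant. Our
analysis discards an $O(1/d)$ fraction of the fractional solution in several places, and
an exact threshold would require all of these losses to be recovered. We also have no
lower bound on the running time, so it remains open whether the ratio
$(\frac14+o(1))d$ can be achieved with an exponent that is an absolute constant.

\end{document}
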